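\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand\bbR{\mathbb R}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\one{\mathbf 1}
\newcommand\Id{\operatorname{Id}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\diag{\operatorname{diag}}
\newcommand\jp[1]{\langle #1\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Integral Equations for Open Wave-Guide Networks\\
at Arbitrary Angles and in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
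\maketitle

\begin{abstract}
We study the integral equations introduced by Epstein for open wave-guides joined
across an unbounded interface. They are known to be well posed in the plane, when
both channels are perpendicular to the interface and neither has a threshold
resonance. We show that they are uniquely solvable, on a fixed Hilbert space of
Cauchy data, in every dimension and at every wave number, for any two networks
with bounded profiles whose channels cross the interface, at whatever angles. A
variant treats every planar network using only the fundamental solutions of
straight guides and of a bounded scatterer. For perpendicular channels we bound
the inverse by an absolute constant and locate the spectrum. We also prove
invertibility in the weighted sup-norm spaces with no threshold hypothesis, and
show that the range of weights is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}
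In the scalar, time harmonic approximation, waves in an open wave-guide network
satisfy
\[
(\Delta+k^2+Q(x))u=0\quad\text{in }\bbR^d,\qquad d\geq2,\quad k>0.
\]
We call $Q$ a \emph{network potential} if
\begin{equation}\label{net}
Q(x)=q_0(x)+\sum_{j=1}^N\one_{\{x\cdot v_j>0\}}\,q_j\bigl(x-(x\cdot v_j)v_j\bigr),
\end{equation}
where the \emph{channel directions} $v_j$ are distinct unit vectors, and
$q_0\in L^\infty(\bbR^d)$, $q_j\in L^\infty(v_j^\perp)$ are real and compactly
supported. Nothing else is assumed about these functions. A \emph{straight guide}
is a network potential invariant under translation along a line.

\subsection{The transmission problem}
Let $n=d-1$, $x=(t,y)\in\bbR\times\bbR^n$ and $\Gamma=\{t=0\}$. A network
potential is \emph{transverse} if none of its channel directions lies in
$\Gamma$. Suppose that $Q=Q_l$ where $t<0$ and $Q=Q_r$ where $t>0$, and that the
outgoing fundamental solutions for $Q_l$ and $Q_r$ are available.
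Epstein~\cite{E1} writes the field on each side as a single plus a double layer
over $\Gamma$. Each side uses its own fundamental solution, and the two sides
share the densities $\phi=(\sigma,\tau)$. Prescribing the jumps $g,h$ of $u$ and
$\pa_tu$ across $\Gamma$ gives a system
\begin{equation}\label{IE}
(\Id+K)\phi=(g,h).
\end{equation}

The main theorem of~\cite{E1} concerns $d=2$ and two rectangular guides
perpendicular to $\Gamma$. It assumes that there is no threshold resonance, that
is, $(\pa_y^2+q_{l,r})v=0$ has no non-zero bounded solution. It states that
$\Id+K$ is Fredholm of index zero on $\cC_\alpha\oplus\cC_{\alpha+\frac12}$ for
$0<\alpha<\frac12$, where $\cC_\alpha$ consists of the continuous functions that
are $O(|y|^{-\alpha})$. Whether $K$ is compact is left open. Epstein and
Mazzeo~\cite{EM} prove that the null-space is trivial, using the asymptotics
in~\cite{E2} and the radiation conditions of Vasy~\cite{Va}. The theory is extended
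to piecewise smooth profiles and complex contours in~\cite{EGHQR}, and to incoming
plane waves in~\cite{QE}.

All of these results on~\eqref{IE} are for perpendicular channels in the plane.
If a channel is oblique, the normal derivatives of the kernels decay no faster
than the kernels themselves. For this reason it is judged unlikely, at the end of
Section 5 of~\cite{E1}, that such systems are well posed in a useful function
space. Goodwill and Epstein~\cite{GE} report accurate computations for bent
junctions on complex contours, but give no proof for these geometries.

\subsection{The results of this paper}
We show that obliqueness is no obstruction. Put $b(\eta)=|k^2-|\eta|^2|^{1/2}$,
and let $X=V\oplus V^*$ be the Hilbert space of pairs with
\begin{equation}\label{X}
\|(\sigma,\tau)\|_X^2=\|\sigma\|_V^2+\|\tau\|_{V^*}^2
=\int_{\bbR^n}\bigl(b\,|\hat\sigma|^2+b^{-1}|\hat\tau|^2\bigr)\,d\eta<\infty.
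\end{equation}
This space depends on $k$, but not on the potentials or the angles.
\begin{enumerate}
\item For all $d\geq2$ and $k>0$, and any transverse network potentials
$Q_l,Q_r$, the operator $\Id+K$ is an isomorphism of $X$. Solving~\eqref{IE}
produces the limiting absorption solution (Theorem~\ref{main}).
\item For perpendicular guides $\|(\Id+K)^{-1}\|\leq4$ in a natural equivalent
norm, whatever the frequency, widths and contrasts. The spectrum of $K$ lies in
$\{\Re\lambda^2\leq\frac12\}$ (Theorem~\ref{univ}).
\item For perpendicular guides $\Id+K$ is also invertible on the spaces
of~\cite{E1}, and on their analogues for $d\geq3$, with no threshold hypothesis.
Unless the two profiles have the same scattering amplitude, no other weights are
possible and $K$ is not compact (Theorem~\ref{sup}).
\item Every planar network, with any number of channels, can be treated by one
uniquely solvable system of the same kind on a union of curves
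(Theorem~\ref{plane}).
\end{enumerate}

The main new estimate is Proposition~\ref{bdd}, which says that the Calder\'on
projectors of a network are bounded on $X$. Its proof uses the oscillation of the
kernels and not their size.

Several ingredients come from earlier work. On a line, the space $V$ and the
coercivity used in Section~\ref{sec.perp} go back to Bonnet-Ben Dhia and
Tillequin~\cite{BT}; see also~\cite{BGH} for collinear planar guides. Exchanging
the two media is a classical device for equations of M\"uller's type. For bounded
obstacles, formula~\eqref{inv} below is due to Hiptmair, Moiola and
Spence~\cite{HMS}. Lemma~\ref{yaf} is a form of Yafaev's radiation
estimate~\cite{Ya}. Proposition~\ref{lap} is an application of standard commutator
theory; for smooth networks, results of this kind are in~\cite{EM,EMQV,Va}.

\section{The Layer Potentials}
Below $0<\ep\leq\ep_0$, with $\ep_0$ small. Constants implied by $\lesssim$ do not
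depend on $\ep$ or on the functions being estimated. We write
$\jp x=(1+|x|^2)^{1/2}$, and $\|\cdot\|$ for the $L^2$-norm. Let
\[
R_Q(\ep)=(\Delta+k^2+Q+i\ep)^{-1},\qquad A=-i\bigl(x\cdot\nabla+\tfrac d2\bigr),
\]
and let $\Pi_\pm$ be the spectral projections onto $\pm A>0$. The following facts
are proved in Appendix~\ref{appA}.

\begin{proposition}\label{lap}
Let $Q$ be a network potential.
\begin{enumerate}
\item[(a)] The operators $\jp x^{-1}R_Q(\ep)\jp x^{-1}:L^2\to H^1$ converge in norm
as $\ep\to0^+$. We denote the limit of $R_Q(\ep)$ by $R_Q$.
\item[(b)] If the $f_\ep$ are bounded in $L^2$ and supported in a fixed ball, then
$w_\ep=R_Q(\ep)f_\ep$ satisfies
\[
\|w_\ep\|=O(\ep^{-\frac12}),\quad \|Aw_\ep\|=O(\ep^{-\frac32}),\quad
\|\jp A^{-\frac35}w_\ep\|+\|\Pi_-w_\ep\|=O(1).
\]
\end{enumerate}
\end{proposition}

Let $\gamma^\pm u=(u,\pa_tu)|_{t=0^\pm}$, written $\gamma u$ if there is no jump.
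Set $\cH=H^{1/2}(\Gamma)\oplus H^{-1/2}(\Gamma)$. For $\phi=(\sigma,\tau)\in\cH$
there is a unique $u=\cU_Q(\ep)\phi\in H^1(\bbR^d\setminus\Gamma)$ with
\[
(\Delta+k^2+Q+i\ep)u=0\ \text{ off }\Gamma,\qquad \gamma^+u-\gamma^-u=\phi .
\]
For $Q=0$ it is given by a Fourier multiplier in $y$,
\begin{equation}\label{free}
\cU_0(\ep)\phi=\tfrac12e^{i\beta|t|}\bigl(\sgn(t)\sigma-i\beta^{-1}\tau\bigr),
\qquad \beta=(k^2+i\ep-|\eta|^2)^{1/2}.
\end{equation}
Here $\beta$ lies in the first quadrant, and $|\beta|\geq b$. In general
$\cU_Q=\cU_0-R_QQ\,\cU_0$. With the bilinear form
$[(\sigma,\tau),(\sigma',\tau')]=\int_\Gamma(\tau\sigma'-\sigma\tau')$, Green's
formula gives
\begin{equation}\label{dual}
\int_{\bbR^d}(\cU_Q(\ep)\phi)\,f\,dx=[\phi,\gamma R_Q(\ep)f],\qquad f\in L^2.
\end{equation}
Thus $\cU_Q\phi$ is the single layer of $\tau$ minus the double layer of $\sigma$,
formed with the kernel of $R_Q$. This is the representation used in~\cite{E1}. We
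define the Calder\'on operators
\[
P_Q^+(\ep)=\gamma^+\cU_Q(\ep),\qquad
P_Q^-(\ep)=-\gamma^-\cU_Q(\ep)=\Id-P_Q^+(\ep),
\]
and omit the argument to denote limits as $\ep\to0^+$. The field equal to
$\cU_{Q_r}\phi$ for $t>0$ and to $\cU_{Q_l}\phi$ for $t<0$ has jump
$(P^+_{Q_r}+P^-_{Q_l})\phi$. So the operator in~\eqref{IE} is
\[
K=P^+_{Q_r}-P^+_{Q_l}.
\]

The form $[\cdot,\cdot]$ identifies $X$ with its dual, $C_c^\infty$ is dense in
$X$, and
\begin{equation}\label{emb}
H^{1/2}\subset V\subset H^{1/2}_{\rm loc},\qquad
\jp y^{-\frac34}L^2\subset V^*\subset H^{-1/2}.
\end{equation}
The second and third inclusions use the local integrability of $1/b$ in $|\eta|$.
The third also uses the trace theorem for $H^{3/4}$ on spheres of radius near $k$.
The fields themselves are measured in the norm
\[
\|u\|_\cZ^2=\int_{\bbR^d\setminus\Gamma}\jp x^{-3}\bigl(|u|^2+|\nabla u|^2\bigr)dx.
\]

\section{Estimates for the Calder\'on Operators}\label{sec.est}

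\begin{proposition}\label{bdd}
Let $Q$ be a transverse network potential. For $\phi\in C_c^\infty$, as
$\ep\to0^+$, $\cU_Q(\ep)\phi$ converges in $\cZ$ and $P_Q^\pm(\ep)\phi$ converge
weakly in $X$. The limits extend to bounded operators
\[
\cU_Q:X\to\cZ,\qquad P_Q^\pm:X\to X.
\]
For $f\in C_c^\infty(\bbR^d)$, $\gamma R_Q(\ep)f$ converges weakly in $X$ to
$\gamma R_Qf$, and~\eqref{dual} holds at $\ep=0$ for all $\phi\in X$.
\end{proposition}

The proof rests on two lemmas, which are established in Appendix~\ref{appB}. For
a compact interval $I\subset(0,\infty)$ define the conical shell
$S_I=\{t\neq0,\ |y|/|t|\in I\}$. A closed set $F\subset\bbR^n$ \emph{avoids} $I$
if it contains no $\eta$ with $|\eta|<k$ and $|\eta|/b(\eta)\in I$. This means
that no plane wave with tangential frequency in $F$ travels along $S_I$.

\begin{lemma}\label{shell}
If $F$ avoids $I$, $\phi\in X\cap\cH$ and $\hat\phi$ is supported in $F$, then
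$u_0=\cU_0(\ep)\phi$ satisfies
\[
\|u_0\|_\cZ^2+\int_{S_I}\jp x^{-1}\bigl(|u_0|^2+|\nabla u_0|^2\bigr)dx
\lesssim\|\phi\|_X^2 .
\]
\end{lemma}

Let $\Lambda$ be a closed cone containing no channel direction of $Q$. With
$\nabla^\perp$ the part of the gradient orthogonal to $x$, set
\[
\|w\|_\cY^2=\|w\|_\cZ^2+\int_\Lambda\jp x^{-1}|\nabla^\perp w|^2dx .
\]

\begin{lemma}\label{yaf}
There is a real $m\in C^\infty(\bbR^d)$, homogeneous of degree one for $|x|\geq1$,
with the following property. If $M=\nabla m\cdot\nabla+\frac12\Delta m$,
$f\in L^2$ and $w=R_Q(\ep)f$, then
\[
\|w\|_\cY^2\lesssim\Bigl|\int f\,M\bar w\Bigr|+\Bigl|\int f\bar w\Bigr|
+\|w\|_\cZ^2 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{bdd}]
We abbreviate $R=R_Q(\ep)$ and $\cU=\cU_Q(\ep)$. Take
$\Lambda=\{|y|\geq\ell|t|\}$, with $\ell$ so large that $\Lambda$ contains no
channel direction. Fix disjoint compact intervals $I_1<I_2<I_3<I_4$ in
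$(\ell,\infty)$. If $\rho/\sqrt{k^2-\rho^2}$ lies between $I_1$ and $I_2$, then
$\{|\eta|\geq\rho\}$ avoids $I_1$ and $\{|\eta|\leq\rho\}$ avoids $I_2$. So every
element of $X\cap\cH$ is an orthogonal sum of two pieces to which
Lemma~\ref{shell} applies, with $I_1$ and $I_2$ respectively. The same is true for
$I_3,I_4$. It suffices to estimate such pieces.

\emph{A parametrix.} Let $\phi$ be a piece belonging to the interval $I$. Choose a
smooth $\chi$ equal to $1$ near $\Gamma$, which for $|x|\geq1$ is a function of
$|y|/|t|$ equal to $0$ to the left of $I$ and to $1$ to its right. Then $Q\chi$
has compact support. With $u_0=\cU_0(\ep)\phi$ and $E\phi=\chi u_0$, we have
\begin{equation}\label{par}
\cU\phi=E\phi-Rf_\phi,\qquad
f_\phi=2\nabla\chi\cdot\nabla u_0+(\Delta\chi+Q\chi)u_0 .
\end{equation}
Lemma~\ref{shell} gives $\|E\phi\|_\cZ+\|f_\phi\|\lesssim\|\phi\|_X$. We claim that
\begin{equation}\label{key}
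\Bigl|\int f_\phi\,w\Bigr|+\Bigl|\int f_\phi\,Mw\Bigr|
\lesssim\|\phi\|_X\|w\|_\cY\qquad\text{for }w\in H^2(\bbR^d).
\end{equation}
Call a term \emph{negligible} if it is bounded by a multiple of the integral of
\[
\jp x^{-2}(|u_0|+|\nabla u_0|)(|w|+|\nabla w|)
\]
over the union of $S_I$ and a fixed ball. By Lemma~\ref{shell} such a term is
$\lesssim\|\phi\|_X\|w\|_\cZ$. The support of $\nabla\chi$ does not meet $\Gamma$,
so we can integrate by parts. Up to negligible terms,
\begin{align*}
\int f_\phi\,w&=-2\int u_0\,\nabla\chi\cdot\nabla w,\\
\int f_\phi\,Mw&=2\int(\nabla\chi\cdot\nabla u_0)(\nabla m\cdot\nabla w)
=2\int(\nabla m\cdot\nabla u_0)(\nabla\chi\cdot\nabla w).
\end{align*}
For the last equality, note that the matrix
$a_{ij}=\pa_i\chi\,\pa_jm-\pa_im\,\pa_j\chi$ is antisymmetric. Hence
$\int\sum a_{ij}\pa_iu_0\,\pa_jw=-\int u_0\sum(\pa_ia_{ij})\pa_jw$, and
$\pa_ia_{ij}=O(\jp x^{-2})$. Finally,
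$|\nabla\chi\cdot\nabla w|\lesssim\one_{S_I}\jp x^{-1}|\nabla^\perp w|$ for
$|x|\geq1$. So~\eqref{key} follows from Lemma~\ref{shell} and the Cauchy--Schwarz
inequality.

\emph{The correction term.} Proposition~\ref{lap}(a) and Lemma~\ref{yaf} give
$\|Rf\|_\cY\lesssim\|\jp x^{3/2}f\|$. Since $\int f\,Rf_\phi=\int f_\phi\,Rf$, we
deduce from~\eqref{key} that $\|\jp x^{-3/2}Rf_\phi\|\lesssim\|\phi\|_X$. The
interior gradient estimate then gives $\|Rf_\phi\|_\cZ\lesssim\|\phi\|_X$. Using
Lemma~\ref{yaf} and~\eqref{key} again,
\[
\|Rf_\phi\|_\cY^2\lesssim\|\phi\|_X\|Rf_\phi\|_\cY+\|\phi\|_X^2 .
\]
The left side is finite, as $Rf_\phi\in H^2$. Therefore
\begin{equation}\label{corr}
\|Rf_\phi\|_\cY+\|\cU\phi\|_\cZ\lesssim\|\phi\|_X .
\end{equation}

\emph{Its trace.} Let $\phi$ belong to $I_1$ or $I_2$, and let $\psi$ belong to
$I_3$ or $I_4$. By~\eqref{dual} and~\eqref{par},
\[
[\psi,\gamma Rf_\phi]=\int(E\psi)f_\phi-\int f_\psi\,Rf_\phi .
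\]
The ordering of the intervals confines the first integrand to a fixed ball, so the
first integral is $\lesssim\|\psi\|_X\|\phi\|_X$. The second obeys the same bound,
by~\eqref{key} and~\eqref{corr}. As
$\gamma Rf_\phi=(P_0^+(\ep)-P_Q^+(\ep))\phi$, we conclude that
\begin{equation}\label{trace}
\|(P_Q^+(\ep)-P_0^+(\ep))\phi\|_X\lesssim\|\phi\|_X
\qquad\text{for all }\phi\in X\cap\cH .
\end{equation}

\emph{The limit.} Let $\phi\in C_c^\infty$. By~\eqref{free},
$P_0^+(\ep)\phi=\frac12(\sigma-i\beta^{-1}\tau,\ \tau+i\beta\sigma)$. This
converges in $X$ by dominated convergence. The limit has norm at most
$\|\phi\|_X$, because $|\beta|=b$ when $\ep=0$. Next choose a compactly supported
$u^\sharp$, smooth up to $\Gamma$ from each side, with jump $\phi$. Then
\begin{equation}\label{sharp}
\cU_Q(\ep)\phi=u^\sharp-R_Q(\ep)f_\ep,\qquad
f_\ep=(\Delta+k^2+Q+i\ep)u^\sharp\ \text{ off }\Gamma .
\end{equation}
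By Proposition~\ref{lap}(a) this converges in $\cZ$, and by the equation its traces
converge as distributions. Estimate~\eqref{trace} upgrades this to weak convergence
in $X$. The bounds on the limits follow from~\eqref{corr} and~\eqref{trace}.
Lastly, \eqref{dual} and~\eqref{corr} show that $\gamma R_Q(\ep)f$ is bounded in
$X$, which gives the remaining assertions.
\end{proof}

\section{The Integral Equations}\label{sec.ie}
For $\ep>0$ the Calder\'on identities follow from uniqueness in $H^1$. Products do
not in general pass to weak limits, so at $\ep=0$ an argument is needed. It uses
the fact that dilations preserve a half space.

\begin{lemma}\label{glue}
Let $Q_1,Q_2$ be transverse network potentials that agree on
$\Omega=\{\pm t>0\}$. Then
$\cU_{Q_1}P^\pm_{Q_2}\phi=\one_\Omega\,\cU_{Q_2}\phi$ for all $\phi\in X$.
\end{lemma}

\begin{proof}
We treat the upper sign. By density we may take $\phi\in C_c^\infty$. For
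$f\in C_c^\infty(\bbR^d)$ and $0<\ep'<\ep$, let $u_\ep=\cU_{Q_2}(\ep)\phi$ and
$w=R_{Q_1}(\ep')f$. Green's formula on $\Omega$ reads
\begin{equation}\label{green}
[\gamma^+u_\ep,\gamma w]-\int_\Omega u_\ep f=i(\ep-\ep')\int_\Omega u_\ep w .
\end{equation}
Write $u_\ep=u^\sharp-\tilde u$ as in~\eqref{sharp}. Then
$\int_\Omega u^\sharp w=O(1)$. Multiplication by $\one_\Omega$ commutes with
functions of $A$, and $\Pi_+\bar w=\overline{\Pi_-w}$. Hence
\[
\Bigl|\int_\Omega\tilde u\,w\Bigr|\leq
\|\tilde u\|\,\|\Pi_-w\|+\|\jp A^{\frac35}\Pi_-\tilde u\|\,\|\jp A^{-\frac35}w\| .
\]
By Proposition~\ref{lap}(b),
\[
\|\jp A^{\frac35}\Pi_-\tilde u\|\leq
\|\Pi_-\tilde u\|^{\frac25}\|\jp A\tilde u\|^{\frac35}=O(\ep^{-\frac9{10}}).
\]
So the right side of~\eqref{green} is $O(\ep^{1/10})$, uniformly in $\ep'$. Let
first $\ep'\to0$ and then $\ep\to0$. In each limit one entry of the bracket is
fixed in $X$ and the other converges weakly. We obtain
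$[P^+_{Q_2}\phi,\gamma R_{Q_1}f]=\int_\Omega(\cU_{Q_2}\phi)f$. By~\eqref{dual} at
$\ep=0$, this is the assertion.
\end{proof}

Taking traces in the lemma, and using $P^-=\Id-P^+$, we find
\begin{equation}\label{rel}
P^+_{Q_1}P^+_{Q_2}=
\begin{cases}P^+_{Q_2}&\text{if }Q_1=Q_2\text{ where }t>0,\\
P^+_{Q_1}&\text{if }Q_1=Q_2\text{ where }t<0.\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $d\geq2$, $k>0$, and let $Q_l,Q_r$ be transverse network potentials. Set
$Q=\one_{\{t<0\}}Q_l+\one_{\{t>0\}}Q_r$ and $\tilde Q=Q_l+Q_r-Q$. Then $\Id+K$ is
an isomorphism of $X$, with
\begin{equation}\label{inv}
(\Id+K)^{-1}=P^+_{\tilde Q}P^+_Q+P^-_{\tilde Q}P^-_Q .
\end{equation}
If $\phi$ solves~\eqref{IE}, then the field equal to $\cU_{Q_l}\phi$ for $t<0$ and
to $\cU_{Q_r}\phi$ for $t>0$ is the limiting absorption solution $\cU_Q(g,h)$ of
the transmission problem.
\end{theorem}

\begin{proof}
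Both $Q$ and $\tilde Q$ are transverse network potentials. Let
$p_l,p_r,p,\tilde p$ be the operators $P^+$ for $Q_l,Q_r,Q,\tilde Q$. They are
bounded on $X$, and~\eqref{rel} gives
\begin{equation}\label{eight}
\begin{aligned}
p_rp&=p,& pp_r&=p_r,& p_lp&=p_l,& pp_l&=p,\\
p_l\tilde p&=\tilde p,& \tilde pp_l&=p_l,& p_r\tilde p&=p_r,& \tilde pp_r&=\tilde p.
\end{aligned}
\end{equation}
As $\Id+K=p_r+\Id-p_l$, it follows that
\[
p(\Id+K)=p_r=(\Id+K)\tilde p,\qquad
(\Id-p)(\Id+K)=\Id-p_l=(\Id+K)(\Id-\tilde p).
\]
Thus $J=\tilde pp+(\Id-\tilde p)(\Id-p)$ satisfies
\begin{align*}
J(\Id+K)&=\tilde pp_r+(\Id-\tilde p)(\Id-p_l)=\Id,\\
(\Id+K)J&=p_rp+(\Id-p_l)(\Id-p)=\Id .
\end{align*}
Finally, Lemma~\ref{glue} shows that
$\cU_Q(P^+_{Q_r}+P^-_{Q_l})\phi
=\one_{\{t>0\}}\cU_{Q_r}\phi+\one_{\{t<0\}}\cU_{Q_l}\phi$.
\end{proof}

\section{Perpendicular Channels}\label{sec.perp}
In this section $Q_j=q_j(y)$ for $j=l,r$, with $q_j\in L^\infty(\bbR^n)$ real and
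compactly supported. Let $L_j=\Delta_y+k^2+q_j$, and let $B_j=L_j^{1/2}$ have its
spectrum in $[0,\infty)\cup i[0,\infty)$. Formula~\eqref{free} holds for $Q_j$ with
$(L_j+i\ep)^{1/2}$ in place of $\beta$. Hence
\[
P^+_{Q_j}=\frac12\begin{pmatrix}\Id&-iB_j^{-1}\\ iB_j&\Id\end{pmatrix},\qquad
K=\begin{pmatrix}0&D\\C&0\end{pmatrix},
\]
where\footnote{Reversing the sign of the fundamental solutions replaces $K$ by
$-K$. This is conjugate to $K$, so the sign convention does not matter.}
\[
D=\tfrac i2(B_l^{-1}-B_r^{-1}),\qquad C=\tfrac i2(B_r-B_l).
\]
By Proposition~\ref{bdd}, the entries $B_j:V\to V^*$ and $B_j^{-1}:V^*\to V$ are
bounded. They are mutually inverse, because $P^+_{Q_j}$ is a projection
by~\eqref{rel}.

\subsection{Bounds independent of the guides}
For $f,f'\in C_c^\infty$ put $\|f\|_j=\|\,|B_j|^{1/2}f\|$. The spectral theorem
gives
\begin{equation}\label{coer}
|\jp{B_jf,f'}|\leq\|f\|_j\|f'\|_j,\qquad
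\Re\,e^{-i\pi/4}\jp{B_jf,f}=2^{-1/2}\|f\|_j^2 .
\end{equation}
As $B_j:V\to V^*$ is an isomorphism, $\|\cdot\|_j$ is equivalent to the norm of
$V$, and~\eqref{coer} extends to $V$. In this subsection we renorm $V$ by
$\|f\|_V^2=\frac12(\|f\|_l^2+\|f\|_r^2)$ and give $V^*$ the dual norm.

\begin{theorem}\label{univ}
For all $d$, $k$, $q_l$ and $q_r$,
\[
\|(\Id-DC)^{-1}\|_{V\to V}\leq2,\qquad\|(\Id+K)^{-1}\|_{X\to X}\leq4,
\]
and the spectrum of $K$ lies in $\{\Re\lambda^2\leq\frac12\}$. For no $d$ and $k$
can the constant $2$ be lowered.
\end{theorem}

\begin{proof}
Let $\Sigma=\frac12(B_r+B_l)$, $\Xi=\frac12(B_r-B_l)$ and $\Theta=\Sigma^{-1}\Xi$.
By~\eqref{coer} and the Lax--Milgram lemma, $\|\Xi\|\leq1$ and
$\|\Sigma^{-1}\|\leq\sqrt2$. Since $B_r=\Sigma(\Id+\Theta)$ and
$B_l=\Sigma(\Id-\Theta)$, we have
\[
C=i\Sigma\Theta,\qquad D=i\Theta(\Id-\Theta^2)^{-1}\Sigma^{-1},\qquad
(\Id-DC)^{-1}=\Id-\Theta^2 .
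\]
With $Z=\Sigma(\Id-\Theta^2)$, whose inverse is $\frac12(B_l^{-1}+B_r^{-1})$, this
gives
\[
(\Id+K)^{-1}=\begin{pmatrix}\Sigma^{-1}Z&-i\Sigma^{-1}\Xi\Sigma^{-1}\\
-i\Xi\Sigma^{-1}Z&Z\Sigma^{-1}\end{pmatrix}.
\]
Given $h\in V^*$, set $f_j=B_j^{-1}h$, $f=Z^{-1}h=\frac12(f_l+f_r)$ and
$a^2=\frac12(\|f_l\|_l^2+\|f_r\|_r^2)$. From $h=\frac12\sum B_jf_j$ we get
$\|h\|_{V^*}\leq a$. From $\jp{h,f}=\frac12\sum\jp{B_jf_j,f_j}$ we get
$a^2\leq\sqrt2\,\|h\|_{V^*}\|f\|_V$. So $\|Z\|\leq\sqrt2$, and each entry of the
matrix has norm at most $2$. This proves both bounds.

If $|\theta|>1$, then $\mu=(\theta-1)/(\theta+1)$ has positive real part. The
numerical ranges of $B_l$ and $\mu B_r$ then lie in a common sector of opening
less than $\pi$. So
$\Sigma(\theta-\Theta)=\frac12(\theta+1)(B_l+\mu B_r)$ is coercive, and the
spectrum of $\Theta$ lies in the closed unit disk. Therefore the spectrum of
$DC=\Id-(\Id-\Theta^2)^{-1}$ lies in $\{\Re z\leq\frac12\}$. It remains to note
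that $K^2=\diag(DC,CD)$ and $CD=\Sigma\,DC\,\Sigma^{-1}$.

For the last statement take $q_r=\one_{\{|y|<\rho\}}$ and $q_l=3q_r$, and let
$\rho\to\infty$. Fix $\eta$ with $|\eta|^2=k^2+2$, and $\chi\in C_c^\infty(|y|<1)$
with $\|\chi\|=1$. Put
\[
f=L_lL_r\bigl[\rho^{-n/2}\chi(y/\rho)e^{i\eta\cdot y}\bigr],\qquad
\lambda_l=1,\quad\lambda_r=-1 .
\]
On the support of $f$ both $L_j$ have constant coefficients, with symbol
$\lambda_j$ at $\eta$. Hence $\|f\|_V\to1$, and $(L_j-\lambda_j)f=L_jg_j$ with
$\|g_j\|+\|L_jg_j\|\to0$. As $|B_j+\sqrt{\lambda_j}|\geq|B_j|$,
\[
\|(B_j-\sqrt{\lambda_j})f\|_{V^*}\leq
\sqrt2\,\bigl\||L_j|^{\frac34}(B_j+\sqrt{\lambda_j})^{-1}g_j\bigr\|
\leq\sqrt2\,\bigl\||L_j|^{\frac14}g_j\bigr\|\to0 .
\]
Thus $\Xi f-i\Sigma f\to0$ in $V^*$, and $\Theta f-if\to0$ in $V$. So
$(\Id-DC)^{-1}f-2f\to0$.
\end{proof}

\subsection{Weighted sup-norm spaces}
Let $\nu=(d-2)/2$, and let $\cC_a$ be the space of continuous functions on
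$\bbR^n$ with $|f|_a=\sup\jp y^{\nu+a}|f(y)|<\infty$. For $d=2$ these are the
spaces of~\cite{E1}.

\begin{theorem}\label{sup}
For $0<\alpha<\frac12$ the operator $\Id+K$ is an isomorphism of
$\cC_\alpha\oplus\cC_{\alpha+\frac12}$, and the spectrum of $K$ on this space lies
in $\{\Re\lambda^2\leq\frac12\}$.

If the scattering amplitudes of $q_l$ and $q_r$ at wave number $k$ differ, then
$K$ is not compact on this space. In that case $K$ is unbounded on
$\cC_\alpha\oplus\cC_{\alpha'}$ for every other pair of real exponents.
\end{theorem}

\begin{proof}
\emph{A formula for $C$ and $D$.} For $\Im z>0$ and $c_0=2e^{i\pi/4}/\pi$,
\[
z^{-1/2}=c_0\int_0^\infty(z+is^2)^{-1}ds .
\]
Applied to $L_j$, this involves the transverse resolvent only on the ray
$k^2+is^2$. The ray stays away from the threshold and from the poles due to guided
modes, which is why no threshold hypothesis is needed.

Let $G(s)=(\Delta_y+k^2+is^2)^{-1}$. Its kernel is
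$-\frac i4(\zeta/2\pi|y|)^{\frac n2-1}H^{(1)}_{\frac n2-1}(\zeta|y|)$, where
$\zeta=(k^2+is^2)^{1/2}$. Let $\cL$ be $L^\infty$ of a ball containing the supports
of $q_l$ and $q_r$. The standard bounds for Hankel functions give, for $0<s\leq1$
and some $c>0$,
\begin{equation}\label{G}
|G(s)F(y)|\lesssim\jp y^{-\nu}e^{-cs^2|y|}\|F\|_\cL,\qquad
\|G(s)f\|_\cL\lesssim s^{2a-2}|f|_a\quad(0\leq a<1).
\end{equation}
For $s\geq1$ the kernel times $e^{c|y|}$ has $L^1$-norm $O(s^{-2})$.

On $\cL$ the operators $G(s)q_j$ are compact, depend continuously on $s\geq0$, and
tend to $0$ as $s\to\infty$. Moreover $\Id+G(s)q_j$ is injective. For $s>0$ this
follows from self-adjointness, and for $s=0$ from Rellich's theorem and unique
continuation. Hence
\[
T(s)=q_l(\Id+G(s)q_l)^{-1}-q_r(\Id+G(s)q_r)^{-1}
\]
is a bounded, continuous family of operators on $\cL$ for $s\geq0$. We have
$(L_r+is^2)^{-1}-(L_l+is^2)^{-1}=G(s)T(s)G(s)$. Letting $\ep\to0$ by dominated
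convergence, we find that on $C_c^\infty$
\begin{equation}\label{CD}
D=-\frac{ic_0}2\int_0^\infty G(s)T(s)G(s)\,ds,\qquad
C=\frac{c_0}2\int_0^\infty s^2G(s)T(s)G(s)\,ds .
\end{equation}
These formulas define $C$ and $D$ on the spaces $\cC_a$.

\emph{Boundedness and the Fredholm property.} The integrals over $s\geq1$ are
bounded between any two of the spaces $\cC_a$. By~\eqref{G}, the integrals over
$s\leq1$ for $D\tau(y)$ and $C\sigma(y)$ are bounded by multiples of
\[
|\tau|_{\alpha+\frac12}\jp y^{-\nu}\int_0^1s^{2\alpha-1}e^{-cs^2|y|}ds
\quad\text{and}\quad
|\sigma|_\alpha\jp y^{-\nu}\int_0^1s^{2\alpha}e^{-cs^2|y|}ds .
\]
These integrals are $O(\jp y^{-\alpha})$ and $O(\jp y^{-\alpha-\frac12})$, so $K$
is bounded. By Fubini's theorem, $CD$ is a constant multiple of
\[
\iint s^2\,G(s)T(s)\,[G(s)G(s')]\,T(s')G(s')\,ds\,ds' .
\]
The bracket has norm $O(\jp s^{-2}\jp{s'}^{-2})$ on $\cL$. For $s,s'\geq1$ this
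follows from the $L^1$-bound. Otherwise it follows from the identity
\[
G(s)G(s')=\frac{G(s)-G(s')}{i(s'^2-s^2)},
\]
because $G$, as an operator on $\cL$, is analytic in $\zeta^2$ up to and including
$k^2$. For $s>0$ the map $G(s):\cL\to\cC_{7/5}$ is compact, with norm
$O(s^{-14/5})$ when $s\leq1$. So the integrand is a compact operator
$\cC_{\alpha+\frac12}\to\cC_{7/5}$. Its norm is at most a multiple of
$s^{-4/5}s'^{\,2\alpha-1}$ for $s,s'\leq1$, and is also integrable at infinity.
Thus
\begin{equation}\label{gain}
CD:\cC_{\alpha+\frac12}\to\cC_{7/5}\quad\text{is compact.}
\end{equation}

\emph{The spectrum.} Suppose that $\lambda\neq0$ is in the spectrum of $K$. Taking
a Schur complement and using~\eqref{gain}, we find a non-zero $\tau\in\cC_{7/5}$
with $CD\tau=\lambda^2\tau$. We check that this also holds in $V^*$.

By~\eqref{emb}, $\cC_{4/3}\subset V^*$. Also $C_c^\infty$ is dense in $\cC_{7/5}$
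for the norm $|\cdot|_{4/3}$. So the two definitions of $D\tau$ agree, and
$\sigma=D\tau\in\cC_\alpha\cap V$. For $\psi\in C_c^\infty$, formula~\eqref{CD}
gives $C\psi\in\cC_{7/5}$. By the same density, the integral $\int\sigma\,C\psi$
equals the pairing of $V$ with $V^*$. Both definitions of $C$ satisfy
$\int(C\sigma)\psi=\int\sigma\,C\psi$, so they agree on $\sigma$. Hence $\lambda^2$
is an eigenvalue of $CD$ on $V^*$, and $\Re\lambda^2\leq\frac12$ by
Theorem~\ref{univ}. In particular $\lambda\neq-1$, so $\Id+K$ is invertible.

\emph{Optimality.} For unit vectors $\omega,\omega'$ let
\[
a(\omega,\omega')=\int e^{-ik\omega\cdot y}\,
\bigl[T(0)e^{-ik\omega'\cdot(\cdot)}\bigr](y)\,dy .
\]
This is a non-zero multiple of the difference of the scattering amplitudes, with
incident direction $-\omega'$. Evaluate the kernels in~\eqref{CD} at
$(r\omega,r'\omega')$, with $r,r'\to\infty$. The range $s\geq1$ contributes an
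exponentially small amount. For $s\leq1$ insert the leading asymptotics of the
Hankel function, use $\zeta=k+is^2/2k+O(s^4)$, and rescale $s$ by
$(r+r')^{-1/2}$. Dominated convergence shows that the kernels of $D$ and $C$ are
\begin{equation}\label{asy}
c_j\,\frac{e^{ik(r+r')}}{(rr')^\nu(r+r')^{j}}\,\bigl(a(\omega,\omega')+o(1)\bigr),
\qquad j=\tfrac12\text{ and }j=\tfrac32\text{ respectively},
\end{equation}
uniformly in $\omega,\omega'$, with $c_j\neq0$.

Suppose that $a(\omega_0,\omega_0')\neq0$, and that $K$ is bounded on
$\cC_\alpha\oplus\cC_{\alpha'}$. Apply $D$ and $C$ to $e^{-ikr'}$ times
non-negative, compactly supported functions, supported where $\omega'$ is near
$\omega_0'$ and $r'\geq r_0\gg1$. Evaluating at $r\omega_0$, we see that
\[
r^\alpha\int_{r_0}^\infty\frac{dr'}{r'^{\,\alpha'}(r+r')^{1/2}}
\qquad\text{and}\qquad
r^{\alpha'}\int_{r_0}^\infty\frac{dr'}{r'^{\,\alpha}(r+r')^{3/2}}
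\]
are bounded for $r\geq r_0$. The range $r\leq r'\leq2r$ forces
$\alpha'=\alpha+\frac12$. Convergence of the first integral then forces
$\alpha>0$, and its part with $r'\leq r$ forces $\alpha<\frac12$.

Finally, take test functions $\tau_\rho$ of the same kind, of size
$\rho^{-\nu-\alpha-1/2}$ on $\rho\leq r'\leq2\rho$. They are bounded in
$\cC_{\alpha+\frac12}$, and $D\tau_\rho(y)=O(\rho^{-\alpha})$ for each fixed $y$.
But~\eqref{asy} gives $|D\tau_\rho(\rho\omega_0)|\gtrsim\rho^{-\nu-\alpha}$. So no
subsequence of $D\tau_\rho$ converges in $\cC_\alpha$.
\end{proof}

\section{General Planar Networks}\label{sec.plane}
Now let $d=2$. Let $\Omega_1,\dots,\Omega_N$ be open sets with disjoint closures.
We assume that $\Omega_j$ is bounded by a single smooth curve $\Gamma_j$, and
coincides outside a disk with a sector whose vertex is the origin. Let $\Omega_0$
be the complement of their closures, and $\Gamma=\bigcup\Gamma_j$. Suppose that
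$Q=Q_j$ on $\Omega_j$ for $0\leq j\leq N$, where the $Q_j$ are network potentials
with no channel direction along any of the $2N$ boundary rays.

Every planar network has such a description with $Q_1,\dots,Q_N$ straight guides
and $Q_0$ compactly supported. One surrounds the far part of each channel with a
thin, rounded sector of generic aperture.

We identify $\Gamma_j$ with $\bbR$ by arclength, and call $\Omega_j$ its $+$ side.
Normal derivatives are taken towards the $+$ side. For densities
$\phi=(\phi_1,\dots,\phi_N)\in X^N$ we use the representation
\begin{equation}\label{rep}
u=\cU_{Q_j}\phi_j\ \text{ in }\Omega_j\quad(j\geq1),\qquad
u=\cU_{Q_0}\phi\ \text{ in }\Omega_0 .
\end{equation}
Its jump is $(\Id+K)\phi$, with $K=p_r-p_l$. Here $p_l$ is the operator $P^+_{Q_0}$
on $\Gamma$, and $p_r$ is diagonal, its $j$th entry being $P^+_{Q_j}$ on
$\Gamma_j$.

\begin{theorem}\label{plane}
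For every $k>0$ the operator $\Id+K$ is an isomorphism of $X^N$. The
field~\eqref{rep} is the limiting absorption solution $\cU_Q(\Id+K)\phi$.
\end{theorem}

\begin{proof}
We first note that multiplication by a smooth function $\theta$ on $\bbR$ that is
constant near each end is bounded on $X$. On the Fourier side it is a constant
plus a Calder\'on--Zygmund convolution. So it is bounded for the $A_2$-weight
$b/\jp\eta$, by~\cite{CF}. By the Leibniz rule it is bounded for the weight
$b\jp\eta$. Interpolation gives boundedness on $V$, and duality on $V^*$.

Next we extend Proposition~\ref{bdd} to $\Gamma$, for any network potential with
no channel direction along the rays. Only the parametrix changes. Write
$1=\theta_0+\sum\theta_i$ on $\Gamma$, where $\theta_0$ has compact support, and
$\theta_i$ is supported far out on the $i$th ray and equals $1$ near its end.

For the $i$th ray choose Cartesian coordinates in which it lies in
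$\{t=0,\ y>0\}$, with $t>0$ on the $+$ side. Take $\ell$ so large that the sectors
$\{y\geq\ell|t|\}$ of the different rays meet only at the origin and contain no
channel direction. Let $\Lambda$ be their union. Regard the density on the curve
containing the ray as a density on the line $\{t=0\}$, split it in frequency as
before, and use $\theta_i(y)\chi u_0$ in place of $\chi u_0$. The sum of these
terms has jump $\theta_i\phi$. Derivatives falling on $\theta_i$ only add compactly
supported terms to $f_\phi$, with $L^2$-norm $\lesssim\|u_0\|_\cZ$.

By~\eqref{emb}, $\theta_0\phi\in\cH$. For it we use the layer potential of
$\Delta-1$ on $\Gamma$, times a compactly supported cut-off equal to $1$ near the
support of $\theta_0$. This also contributes a compactly supported $L^2$-term to
$f_\phi$. Its traces lie in $\cH$ and have fixed compact support, so they are
bounded in $X^N$.

Let $E\phi$ be the sum of these pieces. Then~\eqref{key} and~\eqref{corr} hold as
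before. The product $(E\psi)f_\phi$ is still supported in a fixed ball, since
different rays have separate sectors. Hence
$\|\gamma Rf_\phi\|_{X^N}\lesssim\|\phi\|_{X^N}$. On the rays, the traces of
$E\phi$ are the functions $\theta_i$ times free traces. By the first paragraph they
converge in $X^N$, for $\phi\in C_c^\infty$, to limits of norm
$\lesssim\|\phi\|_{X^N}$. The rest of the proof of Proposition~\ref{bdd} is
unchanged.

Now let $\Omega$ be one of $\Omega_0,\dots,\Omega_N$, or the exterior of some
$\Omega_j$ with $j\geq1$. It differs from a cone by a bounded set, and a bounded
set contributes $O(1)$ to the integral on the right of~\eqref{green}. So the proof
of Lemma~\ref{glue} gives the following. Suppose that two potentials agree on
$\Omega$, and that $u$ is a layer potential for the second with no jump inside
$\Omega$. Then $\one_\Omega u$ is the layer potential of its own jump for the
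first.

Let $p$ be $P_Q^+$ on $\Gamma$. Let $\tilde p$ be diagonal, its $j$th entry being
$P^+$ on $\Gamma_j$ for the potential equal to $Q_0$ in $\Omega_j$ and to $Q_j$
elsewhere. The statement above yields the four pairs of identities
in~\eqref{eight}. The first and third pairs come from the domains $\Omega_j$ with
$j\geq1$, the second from $\Omega_0$, and the fourth from the exteriors of the
$\Omega_j$. The proof of Theorem~\ref{main} now applies word for word.
\end{proof}

\section{Admissible Data and Concluding Remarks}
The space $X$ contains the data of main physical interest. By
Proposition~\ref{bdd} it contains the Cauchy data of the field radiated by a
smooth, compactly supported source. A guided mode of a straight guide that crosses
$\Gamma$ decays exponentially along $\Gamma$. Its Cauchy data therefore lie in $X$,
by~\eqref{emb}.

Some cases are not covered. We do not treat partitions in which three subdomains
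meet at a point, as they do in the decomposition into adjacent sectors sketched
in~\cite{E1}. Theorem~\ref{plane} avoids such points by keeping the sectors apart.
For $d\geq3$ our interface is a hyperplane. The uniform bounds and the sup-norm
results are proved only for perpendicular channels, and we do not claim that the
constant $4$ in Theorem~\ref{univ} is optimal.

\appendix
\section{The Resolvent of a Network}\label{appA}
We prove Proposition~\ref{lap}. Let $H=-\Delta-Q$. At the cost of changing $q_0$,
we can replace the sharp cut-offs in~\eqref{net} by smooth steps
$\theta(x\cdot v_j)$, placed as far out as we like. The profiles have compact
support, so for $j=1,2$ the distribution $(x\cdot\nabla)^jQ$ is a sum of
derivatives of order at most $j$ of bounded functions. Hence
$i[H,A]=-2\Delta+x\cdot\nabla Q$ is bounded from $H^1$ to $H^{-1}$, and is at least
$-\Delta$ minus a constant. The second commutator is bounded from $H^2$ to
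$H^{-2}$. For large $c$, it follows that $\cT=-(H+c)^{-1}$ has two bounded
commutators with $A$.

\emph{The Mourre estimate.} This holds at the energy $E$ if and only if
$\liminf\jp{i[H,A]u_\iota,u_\iota}>0$ for every sequence of unit vectors with
$u_\iota\rightharpoonup0$ and $(H-E)u_\iota\to0$.

A straight guide with profile $q$ is a generalized $N$-body operator. Both
$q(1-\Delta)^{-1}$ and $(1-\Delta)^{-1}(y\cdot\nabla q)(1-\Delta)^{-1}$ are compact
on the transverse space. So the Mourre estimate holds away from the
thresholds~\cite{PSS,FH1}. These are $0$ and the transverse eigenvalues, none of
which is positive.

For a network take a smooth partition $1=\sum\chi_j^2$, homogeneous of degree zero
outside a ball. We choose it so that, near the support of $\chi_j$ and outside a
compact set, $H$ agrees with an operator $H_j$ that is free or a straight guide.
For a sequence as above, $u_\iota\to0$ in $H^1_{\rm loc}$. Hence
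$(H_j-E)\chi_ju_\iota\to0$ and
\[
\jp{i[H,A]u_\iota,u_\iota}
=\sum_j\jp{i[H_j,A]\chi_ju_\iota,\chi_ju_\iota}+o(1).
\]
So the Mourre estimate holds for $H$ at every $E>0$.

\emph{There are no positive eigenvalues.} We use the theorem of Froese and
Herbst~\cite{FH2}, in the form given in~\cite[\S4.4]{CFKS}.

\begin{theorem*}
Let $H=-\Delta+W$, with $W$ real and bounded and $x\cdot\nabla W:H^2\to H^{-2}$
bounded. If $Hu=Eu$ with $u\in L^2$, then
$E+\sup\{a^2:a\geq0,\ e^{a|x|}u\in L^2\}$ is either $+\infty$ or a point where the
Mourre estimate fails.
\end{theorem*}

Thus if $Hu=k^2u$, then $u_a=e^Fu\in L^2$ for $F=a\jp x$ and all $a>0$. With
$\varphi=a/\jp x$, direct computation gives the identities of~\cite{FH2}:
\begin{align*}
\jp{Hu_a,u_a}&=\int(k^2+|\nabla F|^2)|u_a|^2,\\
\jp{i[H,A]u_a,u_a}&=-4\|\varphi^{\frac12}Au_a\|^2
+\int\bigl((x\cdot\nabla)^2\varphi-x\cdot\nabla|\nabla F|^2\bigr)|u_a|^2 .
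\end{align*}
As $x\cdot\nabla|\nabla F|^2\geq0$, the second gives
$\|\nabla u_a\|^2\lesssim a\|u_a\|^2$ for $a\geq1$. The first then gives
$\int|x|^2\jp x^{-2}|u_a|^2\lesssim a^{-1}\|u_a\|^2$. So the mass of $u_a$
concentrates at the origin as $a\to\infty$. Since the weight increases with $|x|$,
this is impossible unless $u=0$.

\emph{Resolvent bounds.} Let $\lambda=-(k^2+c)^{-1}$ and $S=i[\cT,A]$. As $k^2$ is
not an eigenvalue, the Mourre estimate takes the strict form
$S\geq c_1-c_2(\cT-\lambda)^2$, with $c_1>0$. Mourre's theorem for operators with
two bounded commutators (see~\cite{Mo} and~\cite[Ch.~7]{ABG}) now applies. For
$s>\frac12$, it says that $\jp A^{-s}(\cT-\zeta)^{-1}\jp A^{-s}$ extends norm
continuously from $\Im\zeta>0$ to the real points near $\lambda$.

We also need a bound for $\Pi_-(\cT-\zeta)^{-1}\jp A^{-2}$. We recall the argument
of~\cite{JMP}, to show that two commutators suffice. For small $\mu>0$ and
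$|\zeta-\lambda|$, and $f=(\cT-i\mu S-\zeta)v$, we have
\[
\mu\jp{Sv,v}\leq|\jp{f,v}|,\qquad
\|(\cT-\lambda)v\|\leq\|f\|+(\mu\|S\|+|\zeta-\lambda|)\|v\| .
\]
Hence $\mu\|v\|^2\lesssim|\jp{f,v}|+\mu\|f\|^2$, and similarly for the adjoint. So
$G_\mu=(\cT-i\mu S-\zeta)^{-1}$ exists and $\|G_\mu\|\lesssim1/\mu$. Setting
$F_\mu=\jp A^{-1}G_\mu\jp A^{-1}$, we also get
\[
\|G_\mu\jp A^{-1}\|^2+\|\jp A^{-1}G_\mu\|^2\lesssim\mu^{-1}(1+\|F_\mu\|).
\]
The identity $\pa_\mu G_\mu=G_\mu A-AG_\mu-i\mu G_\mu[S,A]G_\mu$ then gives
$\|\pa_\mu F_\mu\|\lesssim\mu^{-1/2}(1+\|F_\mu\|)$. Thus $F_\mu$ is bounded, and
\[
\pa_\mu\bigl(\Pi_-e^{\mu A}G_\mu\jp A^{-2}\bigr)
=\Pi_-e^{\mu A}\bigl(G_\mu A-i\mu G_\mu[S,A]G_\mu\bigr)\jp A^{-2}=O(\mu^{-1/2}).
\]
Integrating down to $\mu=0$ bounds $\Pi_-(\cT-\zeta)^{-1}\jp A^{-2}$ uniformly.

Finally, with $z=k^2+i\ep$ and $\zeta=-(z+c)^{-1}$,
\[
R_Q(\ep)=(z+c)^{-1}(\cT-\zeta)^{-1}\cT=\cT-(z+c)\cT R_Q(\ep).
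\]
For $j=1,2$ the operator $\cT$ maps $\jp x^{-j}L^2$ into the domain of $A^j$, and
$\jp x^{-1}\cT\jp A:L^2\to H^1$ is bounded. This proves (a) and the last estimate
in (b). We have $\ep\|w_\ep\|^2=|\Im\jp{f_\ep,w_\ep}|=O(1)$, so
$\|w_\ep\|_{H^1}=O(\ep^{-1/2})$. The bound on $Aw_\ep$ now follows from
$x_iw_\ep=R_Q(\ep)(x_if_\ep+2\pa_iw_\ep)$. \qed

\section{Proofs of Lemmas~\ref{shell} and~\ref{yaf}}\label{appB}
\subsection{The free layer potentials}
By symmetry we consider $t>0$. There $u_0=e^{i\beta t}a$, with
$a=\frac12(\sigma-i\beta^{-1}\tau)$ and $\|a\|_V\leq\|\phi\|_X$.

For frequencies $|\eta|\geq k+\delta$, with $\delta>0$ fixed, the quantities $b$,
$|\beta|$, $\Im\beta$ and $|\eta|$ are comparable. Plancherel's theorem bounds this
part of $u_0$ in $H^1(t>0)$ by a multiple of $\|a\|_V$. For bounded frequencies
$\nabla u_0$ has the same form as $u_0$, so it suffices to estimate $u_0$. By the
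dual of~\eqref{emb}, $\|\jp y^{-3/4}u_0(t,\cdot)\|\lesssim\|a\|_V$ for each $t$.
Integrating the square against $\jp t^{-3/2}$ gives the bound in $\cZ$.

For the bound on $S_I$ we use compactness and duality. Fix $\eta_0\in F$ with
$|\eta_0|\leq k$, and $\mu_0\in\bbR^n$ with $|\mu_0|\in I$. It suffices to find
$\delta>0$ such that, for small $\ep$ and $f$ supported in
$\{t>0,\ |y/t-\mu_0|<\delta\}$,
\begin{equation}\label{restr}
\int_{|\eta-\eta_0|<\delta}\Bigl|\int e^{i(\beta t+\eta\cdot y)}f\,dx\Bigr|^2
\frac{d\eta}{b(\eta)}\lesssim\int t\,|f|^2dx .
\end{equation}
Since $F$ avoids $I$, the vector $b(\eta_0)\mu_0-\eta_0$ is not zero. Rotate the
$y$-coordinates so that its first component, $e_0$, is not zero. Write
$y=(y_1,y')$ and $\eta=(\eta_1,\eta')$, and let
$\tilde f=\int e^{i\eta'\cdot y'}f\,dy'$. Substituting $y_1=\mu t$, the inner
integral in~\eqref{restr} becomes
\begin{equation}\label{rays}
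\int_{|\mu-\mu_{0,1}|<\delta}\int_0^\infty e^{it\kappa}\,t\,
\tilde f(t,\mu t,\eta')\,dt\,d\mu,\qquad\kappa=\beta+\mu\eta_1 .
\end{equation}

Fix $\mu$ and $\eta'$. Then $\eta_1\mapsto\kappa$ is a curve in the upper half
plane, with $\pa_{\eta_1}\kappa=(\mu\beta-\eta_1)/\beta$. For small $\delta$ and
$\ep$ the numerator is close to $e_0$, while $\beta$ lies in the first quadrant.
Hence
\[
\Re\bigl(e^{i\pi/4}e_0^{-1}\pa_{\eta_1}\kappa\bigr)\geq\frac1{2|\beta|}.
\]
So the image of $|\beta|^{-1}d\eta_1$ under $\kappa$ gives mass at most
$2h/|e_0|$ to any set of diameter $h$. It is therefore a Carleson measure,
uniformly in $\mu$, $\eta'$ and $\ep$.

The same is true of the image of $b^{-1}d\eta_1$. Where $b^2\geq\ep$ we have
$b^{-1}\leq2|\beta|^{-1}$. If $|\eta_0|<k$, the set where $b^2<\ep$ is empty for
small $\delta$ and $\ep$. If $|\eta_0|=k$, then $\eta_1$ is close to $-e_0\neq0$,
so this set has mass $O(\sqrt\ep)$. On it
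$\Im\kappa=\Im\beta\gtrsim\sqrt\ep$, so it too contributes a Carleson measure.

Carleson's embedding theorem~\cite[Ch.~II]{Ga} now gives, for
$\Phi\in L^2(0,\infty)$,
\[
\int\Bigl|\int_0^\infty e^{it\kappa}\Phi(t)\,dt\Bigr|^2\frac{d\eta_1}{b}
\lesssim\int_0^\infty|\Phi|^2dt .
\]
Apply this in~\eqref{rays}, with the Cauchy--Schwarz inequality in $\mu$. The
$\eta_1$-integral in~\eqref{restr} is then bounded by a multiple of
\[
\iint t^2|\tilde f(t,\mu t,\eta')|^2dt\,d\mu=\iint t\,|\tilde f|^2dt\,dy_1 .
\]
Plancherel's theorem in $\eta'$ gives~\eqref{restr}. \qed

\subsection{The radiation estimate}
For small $\delta>0$ choose a smooth convex $h$, with $h(s)=0$ for $s\leq1-\delta$
and $h(s)=s-1$ for $s\geq1+\delta$. For $|x|\geq1$ set
\[
m(x)=|x|\Bigl(1+\sum_jh\bigl((1+2\delta)\,x\cdot v_j/|x|\bigr)\Bigr),
\]
and extend $m$ smoothly. The summands are supported in disjoint cones that miss
$\Lambda$. The function $(r,s)\mapsto r+rh(s/r)$ is convex. It is non-decreasing in
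$r$, because $1+h(s)-sh'(s)$ decreases to $0$. So $\nabla^2m\geq0$ for $|x|\geq1$.
In that region $m=|x|$ on $\Lambda$, and $m=(1+2\delta)\,x\cdot v_j$ on a conic
neighborhood of $v_j$.

The operator $M$ is skew-symmetric. Multiply $(\Delta+k^2+Q+i\ep)w=f$ by
$M\bar w$, integrate, and take real parts:
\[
\int\nabla^2m(\nabla w,\nabla\bar w)=\frac14\int(\Delta^2m)|w|^2
+\Re\int\bigl(Qw+i\ep w-f\bigr)M\bar w .
\]
Up to $O(\|w\|_\cZ^2)$, the left side is at least
$\int_\Lambda\jp x^{-1}|\nabla^\perp w|^2$. The first term on the right is
$O(\|w\|_\cZ^2)$, as $\Delta^2m=O(\jp x^{-3})$.

Write $Q$ with smooth steps $\theta$ as in Appendix~\ref{appA}, so far out that
$M=(1+2\delta)\,v_j\cdot\nabla$ on the support of the $j$th term. Then
\[
\Re\int\theta q_j\,w\,M\bar w=-\tfrac12(1+2\delta)\int\theta'q_j|w|^2 .
\]
This and the contribution of $q_0$ are integrals over bounded sets, so they are
$O(\|w\|_\cZ^2)$. Finally, multiplying the equation by $\bar w$ gives
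$\ep\|w\|^2\leq|\int f\bar w|$ and
$\|\nabla w\|^2\lesssim\|w\|^2+|\int f\bar w|$. Hence
$\ep|\int w\,M\bar w|\lesssim\ep\|w\|_{H^1}^2\lesssim|\int f\bar w|$, which
completes the proof. \qed

\end{document}
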